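\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}

\title{Finding full transversals up to the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{transversal} of an $n\times n$ array of symbols is a set of cells, no two of which share a row, a column or a symbol. Let $\Delta\ge\sqrt n$. We show that if no symbol appears more than $\Delta$ times in a row or column, nor more than $n-C\Delta\log^2 n$ times in total, then the array has a transversal of size $n$, and a deterministic algorithm finds one in polynomial time. For $\Delta=\sqrt n$ this is sharp up to the logarithmic factor, in a strong sense. Once symbols may appear $n-c\sqrt n$ times, it is NP-hard to distinguish arrays with a transversal of size $n$ from arrays with none of size $n-c\sqrt n$. The same hardness holds for Stein's equi-$n$ squares.
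\end{abstract}

\maketitle

\section{Introduction}

An \emph{$n$-square} is an $n\times n$ array with a symbol in each cell, and its rows and columns are its \emph{lines}. It is a \emph{Latin square} if it uses $n$ symbols and repeats none within a line. A \emph{transversal} is a set of cells, no two of which have a line or a symbol in common, and it is \emph{full} if it has size $n$. Transversals have been studied since Euler. For Latin squares, the size that can be guaranteed is now known to within one.

\begin{thm}[Montgomery \cite{Mon23}]
If $n$ is large enough, then every Latin square of order $n$ has a transversal of size $n-1$.
\end{thm}

In 1975 Stein \cite{Stein} suggested that only the total number of appearances of each symbol should matter. He conjectured that every \emph{equi-$n$ square}, that is, every $n$-square in which each symbol appears exactly $n$ times, has a transversal of size $n-1$. He also conjectured that a full transversal exists as soon as each symbol appears at most $n-1$ times. Pokrovskiy and Sudakov \cite{PS} refuted both statements.

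For equi-$n$ squares, Stein's lower bound of $(1-1/\ee)n$ was raised to $2n/3$ by Aharoni, Berger, Kotlar and Ziv \cite{ABKZ}, and to $(3/4-o(1))n$ by Anastos and Morris \cite{AM}, whose proof is a deterministic polynomial time algorithm. Chakraborti, Christoph, Hunter, Montgomery and Petrov \cite{CCHMP} reached $n-n^{1-\eps}$ for a small $\eps>0$. They also constructed equi-$n$ squares in which every transversal misses $\Omega(\sqrt n)$ symbols, and proposed that this is the truth.

\begin{conj}[\cite{CCHMP}]\label{conj}
Every equi-$n$ square has a transversal of size $n-O(\sqrt n)$.
\end{conj}

Our main concern is Stein's second question: how far below $n$ must the multiplicities be to force a \emph{full} transversal? Erd\H os and Spencer \cite{ES} showed that multiplicities at most $(n-1)/16$ suffice, and Bissacot, Fern\'andez, Procacci and Scoppola \cite{BFPS} improved the constant to $27/256$. More is known when repetitions within lines are limited. Call a square \emph{locally $\Delta$-bounded} if no symbol appears more than $\Delta$ times in any line. Montgomery, Pokrovskiy and Sudakov \cite{MPS} showed that multiplicities $(1-o(1))n$ suffice when $\Delta=1$, and the following result allows much larger $\Delta$.

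\begin{thm}[Kim--K\"uhn--Kupavskii--Osthus \cite{KKKO}]\label{thm:kkko}
For every $\eps>0$ there is $\eta>0$ such that, for large $n$, every locally $(\eta n/\log^2n)$-bounded $n$-square in which each symbol appears at most $(1-\eps)n$ times has a full transversal.
\end{thm}

These results identify the leading term $n$, but not the size of the gap below it. Our first theorem bounds this gap, and includes Theorem~\ref{thm:kkko} as the case $\Delta=\eta n/\log^2n$.

\begin{thm}\label{thm:main}
There is a constant $C$ such that the following holds for all $n\ge2$ and $\Delta\ge\sqrt n$. Every locally $\Delta$-bounded $n$-square in which each symbol appears at most $n-C\Delta\log^2n$ times has a full transversal. Moreover, a deterministic algorithm finds one in polynomial time.
\end{thm}

For $\Delta=\sqrt n$ the gap is $O(\sqrt n\log^2n)$, and the exponent $1/2$ is best possible. Indeed, when $n/2$ is a perfect square the examples of \cite{CCHMP} are locally $\sqrt n$-bounded. Bordering them with new lines and new symbols, as in \cite{PS}, gives squares with a gap of order $\sqrt n$ and no full transversal. Our second theorem shows that at this point the problem also becomes intractable. In particular, it limits what any algorithm in the spirit of \cite{AM} can achieve.

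\begin{thm}\label{thm:hard}
There is a constant $c>0$ for which it is NP-hard to distinguish locally $\sqrt n$-bounded $n$-squares that have a full transversal from those that have no transversal of size at least $n-c\sqrt n$. This holds within each of the following classes:
\begin{itemize}
\item[(i)] equi-$n$ squares;
\item[(ii)] $n$-squares in which each symbol appears at most $n-c\sqrt n$ times.
\end{itemize}
\end{thm}

Part (i) is also sharp up to the logarithmic factor. Given a locally $\sqrt n$-bounded equi-$n$ square, add $k=O(\sqrt n\log^2n)$ rows and $k$ columns filled with distinct new symbols, so that Theorem~\ref{thm:main} applies. The full transversal that it finds has at least $n-k$ cells in the original square.

The main difficulty in Theorem~\ref{thm:main} is that the R\"odl nibble \cite{Rodl} is not accurate enough. Random fluctuations of the degrees stop it while a proportion of about $\sqrt{\Delta/n}$ of the lines is still uncovered; Gould and Kelly \cite{GK} discuss this bottleneck in detail. For $\Delta=\sqrt n$ that means $n^{3/4}$ lines. We instead maintain an exact fractional matching, and repair it by least squares each time a cell is chosen. This brings the uncovered proportion down to $O((\Delta/n)\log^2n)$.

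\subsection*{Additional note}
We do not settle Conjecture~\ref{conj}. Our upper bound needs local boundedness and loses a factor $\log^2n$, and we claim sharpness only for $\Delta=\sqrt n$.

Several ingredients have earlier sources. Kahn \cite{Kahn} guided the nibble by a fractional matching, and Glock, K\"uhn, Lo and Osthus \cite{GKLO} restored regularity by reweighting. Least-squares updates drive the Gram--Schmidt walk of Bansal, Dadush, Garg and Lovett \cite{BDGL}. Our last step is Montgomery's distributive absorption \cite{Mon19}, with a routing network as the template; compare the sorting networks of M\"uyesser and Pokrovskiy \cite{MP}. The squares in Theorem~\ref{thm:hard} are modifications of those in \cite{CCHMP}.

\section{Proof of Theorem \ref{thm:main}}

Throughout this section $n$ is large, $L:=\log n$, and the constants implied by $O(\cdot)$ are absolute. For a real function $\omega$ and a set $U$ we write $\omega(U):=\sum_{u\in U}\omega(u)$.

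We will use one standard concentration estimate. Suppose that $Z_1,Z_2,\dots$ are revealed in turn, that $|Z_i|\le b$, and that $\E_i$ denotes expectation conditioned on the history before step $i$. As $\ee^z\le1+z+z^2$ for $|z|\le1$, the sequence
\[
\exp\sum_{i\le j}\bigl(Z_i/b-\E_iZ_i/b-\E_iZ_i^2/b^2\bigr)
\]
is a supermartingale starting at $1$. It reaches $n^{20}$ with probability at most $n^{-20}$. If it does not, then
\begin{equation}\label{eq:conc}
\sum_{i\le j}Z_i\le\sum_{i\le j}\bigl(\E_iZ_i+\E_iZ_i^2/b\bigr)+20bL\qquad\text{for all }j.
\end{equation}
When $0\le Z_i\le b$ and $\mu:=\sum_i\E_iZ_i$, we can apply this to $Z_i$ with $b$ and to $-Z_i$ with $2b$, obtaining
\begin{equation}\label{eq:chern}
\mu/2-40bL\le\sum_iZ_i\le2\mu+20bL.
\end{equation}
Each of our random experiments uses at most $n^{15}$ estimates that fail with probability at most $n^{-20}$. We may therefore assume that all of them hold.

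\subsection{Rounding a fractional matching}

A \emph{fractional perfect matching} of a hypergraph gives its edges weights $x_e$, which we take to be positive, that sum to $1$ at each vertex. For distinct vertices $u,v$, let $x(uv)$ be the total weight of the edges containing both. The following lemma is the core of the proof.

\begin{lem}\label{lem:round}
There is a constant $K$ such that the following holds for large $n$. Let $\delta\ge1/n$ and suppose that $p:=K\delta L^2\le1$. Let $H$ be a $3$-partite $3$-uniform hypergraph on a set $V$ of at most $n^3$ vertices. Suppose that $H$ has a fractional perfect matching $x^0$ with $x^0_e\le\delta^2$ for all edges $e$ and $x^0(uv)\le\delta$ for all $u\ne v$. Let $\mathcal W$ be a family of at most $n^3$ functions $V\to[0,1]$, each supported on one vertex class. Then $H$ has a matching whose set $U$ of uncovered vertices satisfies
\[
\omega(U)\le2p\,\omega(V)+30L\qquad\text{for all }\omega\in\mathcal W.
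\]
\end{lem}

The idea is to select edges one at a time, with probabilities proportional to the current weights. Selecting an edge destroys the edges that meet it, and we restore the lost weight by solving a linear system. That system could be nearly singular, so we keep a little slack at each vertex. Slack that exceeds the weights $x(uv)$ by a factor of order $L^2$ turns out to be enough to make the accumulated corrections small at every edge.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
An \emph{item} of a set $U\subseteq V$ is an edge contained in $U$ or a singleton $\{v\}$ with $v\in U$. A \emph{state} consists of a set $U$ and positive weights $x_f$ on its items such that
\begin{equation}\label{eq:state}
\sum_{f\ni v}x_f=1\qquad\text{for all }v\in U.
\end{equation}
We write $y_v:=x_{\{v\}}$ for the \emph{slack} at $v$. Below, $f$ and $g$ range over the items of $U$, while $e$ ranges only over the edges contained in $U$. Let $\one_f\in\mathbb R^U$ be the indicator vector of $f$, and put
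\[
G:=\sum_fx_f\one_f\one_f^{\mathsf T}.
\]
This matrix has diagonal entries $1$ and off-diagonal entries $x(uv)$. Its eigenvalues are at least $\min_vy_v$.

For an edge $e$, let $G_e$ be the corresponding sum over the items of $U\setminus e$, regarded as a matrix indexed by $U\setminus e$. Its eigenvalues are also at least $\min_vy_v$. For $v\in U\setminus e$, let $\xi^e(v)$ be the total weight of the edges that contain $v$ and meet $e$. Define $\phi^e:=G_e^{-1}\xi^e$, extended by zero on $e$, and
\[
\kappa^e_f:=\begin{cases}\phi^e(f)&\text{if }f\cap e=\emptyset,\\-1&\text{otherwise.}\end{cases}
\]
Then
\begin{equation}\label{eq:kappa}
\sum_fx_f\kappa^e_f\one_f=-\one_e.
\end{equation}
Indeed, at a vertex of $e$ this is \eqref{eq:state}, and at any other vertex $v$ the left side is $(G_e\phi^e)(v)-\xi^e(v)=0$. Finally, put
\[
a_f:=\sum_{e\cap f\ne\emptyset}x_e-\chi_f,
\]
where $\chi_f=1$ if $f$ is an edge and $\chi_f=0$ otherwise. Thus $-1\le a_f\le2$ for an edge $f$, and $a_{\{v\}}=1-y_v$.

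Let
\[
\tau:=n^{-7},\qquad\eta:=p/100,\qquad\lambda:=\delta/\eta=100/(KL^2).
\]
We start with $U=V$, $x_e=(1-\eta)x^0_e$ and $y_v=\eta$. In each step we do exactly one of the following.
\begin{itemize}
\item For each edge $e$, with probability $\tau x_e$ we \emph{select} $e$. We add $e$ to the matching, replace $U$ by $U\setminus e$, and multiply the weight of each surviving item $f$ by $1+\phi^e(f)$.
\item With the remaining probability $\rho:=1-\tau\sum_ex_e\ge1-n^{-4}$ we \emph{wait}. We multiply the weight of each item $f$ by
\[
1+\frac{\tau}{\rho}\Bigl(a_f-\sum_{e\cap f=\emptyset}x_e\phi^e(f)\Bigr).
\]
\end{itemize}
Selecting preserves \eqref{eq:state} by \eqref{eq:kappa}. So does waiting: the last bracket equals $-\sum_ex_e\kappa^e_f-\chi_f$, and by \eqref{eq:kappa} its $x$-weighted sum over the items at $v$ is $\sum_{e\ni v}x_e-\sum_{e\ni v}x_e=0$.

The \emph{time} after $j$ steps is $t=j\tau$. We call the state at time $t$ \emph{good} if
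\begin{itemize}
\item[(A1)] $x_e\le2\ee^{2t}x^0_e$ for all edges $e\subseteq U$,
\item[(A2)] $\eta\ee^t/2\le y_v\le2\eta\ee^t$ for all $v\in U$, and
\item[(A3)] $x(uv)\le5\delta\ee^t$ for all distinct $u,v\in U$.
\end{itemize}
The initial state is good. We stop as soon as the state is not good or $\ee^{-t}\le p$. Hence at all times
\begin{equation}\label{eq:time}
t\le L,\qquad\eta\ee^t\le1/50,\qquad\delta\ee^t\le\lambda/50.
\end{equation}
The next claim shows in particular that all weights remain positive.

\begin{claim}\label{claim:key}
In a good state, every item $f$ satisfies
\[
\max_e|\phi^e(f)|=O(\lambda)\qquad\text{and}\qquad\sum_{e\cap f=\emptyset}x_e\phi^e(f)^2=O(\lambda).
\]
\end{claim}

\begin{claimproof}
Write $\delta_t:=\delta\ee^t$. By (A2), both $G^{-1}$ and $G_e^{-1}$ have operator norm at most $2\lambda/\delta_t$. Each row of $G-I$ is nonnegative, has sum at most $2$, and has entries at most $5\delta_t$. So its squared Euclidean norm is at most $10\delta_t$. Likewise $\xi^e$ has sum at most $6$ and entries at most $15\delta_t$, so $\|\xi^e\|^2\le90\delta_t$.

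The diagonal entry of $G_e$ at $v$ is $1-\xi^e(v)$, and its off-diagonal entries lie between $0$ and those of $G$. Row $v$ of the equation $G_e\phi^e=\xi^e$ and the Cauchy--Schwarz inequality therefore give
\[
(1-\xi^e(v))\,|\phi^e(v)|\le15\delta_t+\sqrt{10\delta_t}\,\|\phi^e\|\le15\delta_t+\sqrt{10\delta_t}\cdot\frac{2\lambda}{\delta_t}\sqrt{90\delta_t}=15\delta_t+60\lambda.
\]
With \eqref{eq:time}, this proves the first assertion.

For the second, let $w:=G^{-1}\one_f$. Then $w=\one_f+z$, where $z:=-G^{-1}(G-I)\one_f$, and
\begin{equation}\label{eq:z}
\sum_gx_gz(g)^2=z^{\mathsf T}Gz\le\frac{2\lambda}{\delta_t}\|(G-I)\one_f\|^2\le180\lambda.
\end{equation}
As $\one_f^{\mathsf T}G\one_f\le9$, it follows that $\sum_gx_gw(g)^2=w^{\mathsf T}Gw=O(1)$.

Let $e$ be disjoint from $f$. Pair $Gw=\one_f$ with $\phi^e$ and with $\one_e$, and pair \eqref{eq:kappa} with $w$. This gives
\[
\sum_gx_g\phi^e(g)w(g)=\phi^e(f),\qquad\sum_gx_g|g\cap e|\,w(g)=0,\qquad\sum_gx_g\kappa^e_gw(g)=-z(e).
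\]
Subtracting the last two identities from the first, we get
\begin{equation}\label{eq:identity}
\phi^e(f)=-z(e)+\sum_gx_gc^e_gw(g),\qquad\text{where }c^e_g:=\phi^e(g)-|g\cap e|-\kappa^e_g.
\end{equation}
The coefficient $c^e_g$ vanishes unless $g$ is an edge meeting $e$. If $|g\cap e|=1$, then $c^e_g=\phi^e(g)=O(\lambda)$, and these edges have total weight at most $3$. If $|g\cap e|\ge2$, then $c^e_g=O(1)$, and these edges have total weight at most $15\delta_t$. Hence $\sum_gx_g(c^e_g)^2=O(\lambda)$. By \eqref{eq:identity} and Cauchy--Schwarz,
\[
\phi^e(f)^2\le2z(e)^2+O(\lambda)\sum_{g\cap e\ne\emptyset}x_gw(g)^2.
\]
Multiply by $x_e$ and sum over the edges $e$ disjoint from $f$. The first term contributes $O(\lambda)$ by \eqref{eq:z}. The second contributes $O(\lambda)\cdot3w^{\mathsf T}Gw=O(\lambda)$, because the edges meeting a given item have total weight at most $3$.
\end{claimproof}

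We now track the weight of a fixed item $f$. If step $i$ takes place and $f$ survives it, let $Z_i$ be the logarithm of the factor by which $x_f$ is multiplied, minus $\tau a_f$. Otherwise let $Z_i:=0$. If an edge $e$ disjoint from $f$ is selected, then $Z_i=\phi^e(f)+O(\phi^e(f)^2+\tau)$. If we wait, then
\[
\rho Z_i=-\tau\sum_{e\cap f=\emptyset}x_e\phi^e(f)+O(\tau^2n^6).
\]
The linear terms cancel in expectation, and $\tau n^6\le\lambda$. So Claim~\ref{claim:key} gives
\[
|Z_i|=O(\lambda),\qquad|\E_iZ_i|=O(\tau\lambda),\qquad\E_iZ_i^2=O(\tau\lambda).
\]
Apply \eqref{eq:conc} to $Z_i$ and to $-Z_i$ with $b=1/(400L)$. There are at most $L/\tau$ steps, so if $K$ is large enough then
\[
\Bigl|\sum_{i\le j}Z_i\Bigr|\le O(\lambda L^2)+\frac1{20}\le\frac1{10}\qquad\text{for all }j.
\]
Thus, while $f$ survives, its weight is within a factor $\ee^{1/10}$ of its initial weight times $\exp(\sum\tau a_f)$, where the sum is over the steps so far. For an edge we have $a_f\le2$, which gives (A1). For a singleton we have $\sum\tau a_f=t-\sum\tau y_v$, and $0\le\sum\tau y_v\le2\eta\ee^t\le1/25$ because the earlier states were good. This gives (A2). So (A1) and (A2) hold in every state that we reach, including the last.

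It remains to control the set $U_j$ of vertices that survive $j$ steps.

\begin{claim}\label{claim:survive}
Fix $j$ and a function $\omega\colon V\to[0,1]$ supported on one vertex class. With probability at least $1-n^{-20}$, either the process makes fewer than $j$ steps or
\[
\omega(U_j)\le2\ee^{-j\tau}\omega(V)+30L.
\]
\end{claim}

\begin{claimproof}
We may assume that $t=j\tau$ satisfies \eqref{eq:time}. Let $r_i:=\tau(1-2\eta\ee^{i\tau})$ and, for $0\le i\le j$, put
\[
\pi_i:=\prod_{i\le l<j}(1-r_l),\qquad\Pi_i:=\prod_{v\in U_i}(1+\pi_i\omega(v)).
\]
We freeze $\Pi_i$ if the process stops. From a good state at time $i\tau$, each vertex $v$ is removed with probability $\tau(1-y_v)\ge r_i$, and at most one vertex of each class is removed. Write
\[
P:=\prod_{v\in U_i}(1+\pi_{i+1}\omega(v)),\qquad s_v:=\frac{\pi_{i+1}\omega(v)}{1+\pi_{i+1}\omega(v)}.
\]
Then
\[
\E_{i+1}\Pi_{i+1}\le P\Bigl(1-\sum_{v\in U_i}r_is_v\Bigr)\le P\prod_{v\in U_i}(1-r_is_v)=\Pi_i.
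\]
So $\Pi_i/\Pi_0$ is a supermartingale, and with probability at least $1-n^{-20}$ it stays below $n^{20}$. In that case, if the process makes $j$ steps, then
\[
2^{\omega(U_j)}\le\Pi_j\le n^{20}\exp(\pi_0\,\omega(V)).
\]
The claim follows since $\pi_0\le\exp(-j\tau+1/25)$.
\end{claimproof}

Apply Claim~\ref{claim:survive} for all $j$, to the members of $\mathcal W$ and to the functions $w\mapsto x^0_{\{u,v,w\}}/\delta^2$ with $u,v$ in different classes. Here non-edges have weight zero. Each function of the second kind has sum at most $1/\delta$. So (A1) and \eqref{eq:time} show that every state we reach satisfies
\[
x(uv)\le2\ee^{2t}\delta^2\bigl(2\ee^{-t}/\delta+30L\bigr)\le5\delta\ee^t.
\]
This is (A3). All states are therefore good, and the process stops with $\ee^{-t}\le p$. Claim~\ref{claim:survive} now gives the required bounds for $\mathcal W$.
\end{proof}

\subsection{Covering every line}

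We need two further tools. The first makes many small disjoint choices.

\begin{lem}\label{lem:greedy}
Let $\mathbf F_1,\dots,\mathbf F_m$, where $m\le n^2$, be random subsets of a finite set $X$, each of size at most $5$. Write $\mu_i(u):=\mathbb P(u\in\mathbf F_i)$. Suppose that $\theta L\le\sigma\le1/240$ and that
\[
\mu_i(u)\le\theta\quad\text{for all }i,u,\qquad\sum_i\mu_i(u)\le\sigma\quad\text{for all }u.
\]
Let $\mathcal W$ be a family of at most $n^2$ functions $X\to[0,\theta]$, each with sum at most $5$. Then there are pairwise disjoint sets $F_i$, each a possible value of $\mathbf F_i$, whose union $F$ satisfies $\omega(F)\le120\sigma$ for all $\omega\in\mathcal W$.
\end{lem}

\begin{proof}
Add the functions $\mu_i$ to $\mathcal W$. At step $i$, halt if $\mu_i(F_1\cup\dots\cup F_{i-1})>1/2$. Otherwise sample $F_i$ from the law of $\mathbf F_i$ conditioned on avoiding the earlier sets, an event of probability at least $1/2$. For $\omega\in\mathcal W$ we have $\omega(F_i)\le5\theta$ and
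\[
\sum_i\E_i\,\omega(F_i)\le2\sum_u\omega(u)\sum_i\mu_i(u)\le10\sigma.
\]
By \eqref{eq:chern}, the union of the chosen sets has $\omega$-weight at most $20\sigma+100\theta L\le120\sigma\le1/2$. In particular, we never halt.
\end{proof}

An \emph{$m$-superconcentrator} is an acyclic digraph with $m$ \emph{inputs} (sources) and $m$ other vertices called \emph{outputs} (sinks), in which any set of inputs is joined to any equally large set of outputs by vertex-disjoint paths. Gabber and Galil \cite{GG} constructed these explicitly with $O(m)$ vertices and arcs. We use them in the following form.

\begin{fact}\label{fact:template}
For each $m$ one can construct, in polynomial time, a bipartite graph $\Gamma$ with $O(m)$ vertices, maximum degree $O(1)$, $m$ inputs on one side and $m$ outputs on the other, with the following property. After deleting any inputs and equally many outputs, $\Gamma$ has a perfect matching. This property persists if every edge is replaced by a path of length $3$.
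\end{fact}

\begin{proof}
Take an $m$-superconcentrator of size $O(m)$. Make its degrees bounded by routing the arcs into and out of each vertex through two binary trees. Let $\Gamma$ have a vertex $v^+$ for each non-output $v$ and a vertex $v^-$ for each non-input $v$. Its edges are $u^+v^-$ for each arc $uv$, and $v^+v^-$ whenever both exist. Disjoint paths between the undeleted inputs and outputs, together with the edges $v^+v^-$ off these paths, give a perfect matching. After subdividing, use the two outer edges of a path if the original edge was in the matching, and the middle edge otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be the given square. Choose constants $K\ll C_1\ll C$, and put
\[
\delta:=\Delta/n,\qquad q:=C_1\delta L^2.
\]
The hypothesis forces $C\delta L^2<1$. So we may assume that $n$ is large and that $q<C_1/C$ is small. For a line $\ell$ and a symbol $s$, let $\alpha_\ell(s)\le\delta$ be the proportion of the cells of $\ell$ that contain $s$. Then $\sum_s\alpha_\ell(s)=1$ and $\sum_\ell\alpha_\ell(s)\le2$.

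\medskip\noindent\textbf{Step 1: reserving lines and symbols.}
Let $C_0$ be a large absolute constant. Independently for each line, put it in $Y$ with probability $q$ and in $B\setminus Y$ with probability $(C_0-1)q$, so that $Y\subseteq B$. Note that $q\Delta\ge C_1L^2$, because $\Delta^2\ge n$. By \eqref{eq:chern} we may assume the following.
\begin{itemize}
\item[(R1)] The numbers of rows and of columns in $Y$ lie between $qn/3$ and $3qn$. Those in $B$ lie between $C_0qn/3$ and $3C_0qn$.
\item[(R2)] Every symbol $s$ satisfies $\sum_{\ell\in B}\alpha_\ell(s)=O(q)$.
\item[(R3)] In any line, each symbol fills at most $3q\Delta$ cells whose other line is in $Y$.
\end{itemize}
Next, put each symbol in a set $S_0$ independently with probability $q$. A \emph{link} of a line $\ell$ is a cell of $\ell$ whose symbol is in $S_0$ and whose other line is in $Y$. The expected number of links of $\ell$ is at least $q^2n/3$. Applying \eqref{eq:chern} with $b=\delta$ and with $b=3q\Delta$, we may assume that
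\begin{itemize}
\item[(R4)] every line $\ell$ has $\alpha_\ell(S_0)\le3q$, and
\item[(R5)] every line has at least $q^2n/12$ links.
\end{itemize}

\medskip\noindent\textbf{Step 2: building the absorber.}
Take $\Gamma$ from Fact~\ref{fact:template} with $m=\lceil3qn\rceil$. By (R1), and since $C_0$ is large, we can identify the vertices on its two sides with distinct rows and columns in $B$. We do this so that all rows in $Y$ are inputs and all columns in $Y$ are outputs.

For an edge $rc$ of $\Gamma$, call a row--column pair $(r',c')$ \emph{valid} if $r',c'\notin B$ and the symbols $A_{r,c'}$, $A_{r',c'}$, $A_{r',c}$ are distinct and lie outside $S_0$. By (R1) and (R4), the conditions involving $B$ and $S_0$ exclude $O(q)n^2$ pairs. By local boundedness, each of the three possible equalities excludes at most $\delta n^2$ pairs. Thus at least $n^2/2$ pairs are valid.

Choose a valid pair uniformly, and let $\mathbf F_{rc}$ consist of its two lines and three symbols. A line belongs to $\mathbf F_{rc}$ with probability at most $2/n$. A symbol $s$ belongs to it with probability at most
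\[
2\bigl(\alpha_r(s)+\alpha_c(s)+1/n\bigr)\le6\delta.
\]
Summed over the edges of $\Gamma$, these probabilities are $O(q)$, by (R2) and the bounds on the size and degrees of $\Gamma$.

Apply Lemma~\ref{lem:greedy} with $\theta=6\delta$, with $\sigma$ a suitable constant multiple of $q$, and with the functions $\alpha_\ell$. We obtain a copy $\Gamma'$ of the subdivision of $\Gamma$, whose vertices are lines and whose edges are cells with distinct symbols. The set $S_1$ of these symbols is disjoint from $S_0$, and $\alpha_\ell(S_1)=O(q)$ for every line $\ell$.

\medskip\noindent\textbf{Step 3: covering most other lines.}
The lines outside $\Gamma'$ form an $n'\times n'$ array $A'$ with $n'=n-O(qn)$. Call a cell of $A'$ \emph{allowed} if its symbol is not in $S_0\cup S_1$. Each line of $A'$ has at most $h$ other cells, for some integer $h=O(qn)$ with $3h\le n'$.

We claim that some set $E$ of allowed cells meets each line of $A'$ exactly $D:=n'-2h$ times. By the max-flow min-cut theorem, it suffices to show that any $n'-i$ rows and $n'-j$ columns, with $u:=n'-i-j>0$, span at least $Du$ allowed cells. By symmetry assume that $j\le i$. The number of allowed cells spanned is at least
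\[
(n'-i)(n'-j-h)=u(n'-h)+j(i-h).
\]
This is at least $Du$ if $i\ge h$. If $i<h$, then $u>n'-2h\ge h>j$, so $j(i-h)\ge-uh$ and the same bound holds.

Since $C\gg C_1$, we have $D\ge n-C\Delta L^2$. Also $D\ge n/2$. In particular, the number $d_s$ of cells in $E$ with symbol $s$ is at most $D$.

We form a $3$-partite hypergraph $H$ with classes of size $N:=n^2$. Its vertices are the lines of $A'$, a further $N-n'$ dummy rows and $N-n'$ dummy columns, and the symbols of $A$, supplemented by unused symbols. Each cell of $E$ gives an edge of weight $1/D$. For each symbol $s$ with $d_s<D$, each dummy row and each dummy column give an edge with $s$ of weight $(1-d_s/D)/(N-n')^2$. As $\sum_sd_s/D=n'$, these weights form a fractional perfect matching. Every edge has weight at most $2/n\le(2\delta)^2$, and every pair of vertices has weight at most $2\delta$. So Lemma~\ref{lem:round} applies with $2\delta$ in place of $\delta$, and with $p=2K\delta L^2$.

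We now choose the functions to which we apply it. For a line $\ell$ of $A'$, take a uniformly random link of $\ell$, and let $\mathbf F_\ell$ consist of its symbol and its other line. Put $\mu_\ell(u):=\mathbb P(u\in\mathbf F_\ell)$ for $u\in Y\cup S_0$. By (R3) and (R5),
\[
\mu_\ell(u)\le\theta:=36\delta/q=36/(C_1L^2).
\]
Each $u\in Y\cup S_0$ is involved in $O(qn)$ links, by (R4) if $u$ is a line and by (R2) if it is a symbol. Hence $\sum_\ell\mu_\ell(u)=O(1/q)$. Let $\mathcal W$ consist of the functions $\ell\mapsto\mu_\ell(u)/\theta$, taken separately on the rows and on the columns of $A'$.

Take the matching from Lemma~\ref{lem:round} and discard its dummy edges. This leaves a transversal $T$ of $A'$ that avoids $S_0\cup S_1$. The set $U$ of lines of $A'$ missed by $T$ satisfies
\begin{equation}\label{eq:left}
\sum_{\ell\in U}\mu_\ell(u)\le O(p/q)+60\theta L\le1/240\qquad\text{for all }u\in Y\cup S_0,
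\end{equation}
because $p/q=2K/C_1$.

\medskip\noindent\textbf{Step 4: absorbing.}
By \eqref{eq:left} and Lemma~\ref{lem:greedy}, we can choose a link for each line in $U$ so that no two chosen links share a line or a symbol. The set $U$ has equally many rows and columns, so these links use equally many outputs and inputs of $\Gamma'$. By Fact~\ref{fact:template}, the rest of $\Gamma'$ has a perfect matching. This matching, the chosen links and $T$ together cover each line exactly once. Their symbols lie in $S_1$, in $S_0$ and outside $S_0\cup S_1$, respectively. They therefore form a full transversal.

\medskip\noindent\textbf{The algorithm.}
The graph $\Gamma$, the set $E$ and the final perfect matching are found in polynomial time. Each random experiment above has polynomially many steps, and each step has polynomially many outcomes with explicit probabilities. The experiment succeeds provided that at most $n^{15}$ explicit nonnegative supermartingales, each starting at $1$, stay below $n^{20}$. These are the supermartingales behind \eqref{eq:conc} and Claim~\ref{claim:survive}. Following Raghavan \cite{Rag}, at each step we choose an outcome that minimises their sum. The sum then never increases, so the experiment succeeds.

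Polynomially small errors in evaluating this sum are harmless. To keep the numbers short in Lemma~\ref{lem:round}, we round the edge weights down to multiples of $n^{-100}$ after each step and add the difference to the slacks. In our application the initial weights $x_e^0$ are at least $n^{-5}$, and all weights remain at least $n^{-7}$ because $a_f\ge-1$. There are at most $n^8$ steps, so rounding changes any weight by a total factor of $1+o(1)$. The verification of (A1) and (A2) has room for this.
\end{proof}

\section{Proof of Theorem \ref{thm:hard}}

A \emph{not-all-equal clause} $\mathrm{NAE}(a,b,c)$ consists of three literals, not necessarily distinct. It is satisfied unless all three have the same value. We reduce from the following standard form of the PCP theorem.

\begin{fact}\label{fact:nae}
There are constants $\gamma>0$ and $k$ for which the following problem is NP-hard. Given $m$ not-all-equal clauses in which each variable occurs at most $k$ times, distinguish the case that all can be satisfied from the case that every assignment violates at least $\gamma m$ of them.
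\end{fact}

To obtain this form, start from gap $3$-SAT \cite{ALMSS}. Replace each clause $a\vee b\vee c$ by $\mathrm{NAE}(a,b,u)$ and $\mathrm{NAE}(\bar u,c,z)$, where $u$ is new and $z$ is shared by all clauses. Then bound the occurrences by the expander replacement of Papadimitriou and Yannakakis \cite{PY}, writing an equality $x=y$ as $\mathrm{NAE}(x,x,\bar y)$.

We will divide the lines into classes, so that a full transversal corresponds to a regular multigraph on the classes. In the square of \cite{CCHMP}, parity rules out such a multigraph. We give a few symbols a choice of position, and these choices can repair all the degrees exactly when they describe a satisfying assignment.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take an instance from Fact~\ref{fact:nae}. By taking disjoint copies, we may assume that $m$ is large. We write truth values as $\pm1$, so a clause is satisfied exactly when the values of its literals sum to $\pm1$. For each of the $3m$ occurrences $o$ of a variable, let $\eps_o$ be the sign of the literal. Let $o'$ be the next occurrence of the same variable in a fixed cyclic order.

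Create two \emph{classes} $z^+$ and $z^-$ for each clause or occurrence $z$. There are $d:=8m$ classes. Give each class $i$ a set $R_i$ of $d/2$ rows and a set $C_i$ of $d/2$ columns, so that $n=d^2/2=32m^2$. For classes $i$ and $j$, possibly equal, the \emph{region} $ij$ is $(R_i\times C_j)\cup(R_j\times C_i)$. It has $n$ cells if $i\ne j$ and $n/2$ cells if $i=j$. We fill the regions as follows.
\begin{itemize}
\item For each clause or occurrence $z$, one \emph{loop symbol} fills the regions $z^+z^+$ and $z^-z^-$.
\item For each occurrence $o$, lying in a clause $Q$, two \emph{switch symbols} share the regions
\[
e_o:=o^+Q^{\eps_o}\qquad\text{and}\qquad f_o:=(o')^-Q^{-\eps_o}.
\]
In each of the four blocks $R_i\times C_j$ involved, the first symbol fills the upper half of the rows and the second fills the lower half. These $6m$ regions are all distinct.
\item Each remaining region is filled with a symbol of its own.
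\end{itemize}
Every symbol appears exactly $n$ times in total, and at most $d/2\le\sqrt n$ times in any line. So we have built, in polynomial time, a locally $\sqrt n$-bounded equi-$n$ square $A$.

A \emph{placement} assigns to each symbol a region in which it appears. We view it as a multigraph with $n$ edges on the classes, where a loop contributes $2$ to the degree. The \emph{excess} of a class is its degree minus $d$. The excesses sum to $2n-d^2=0$.

Put $\sigma_z:=1$ if the loop symbol of $z$ is placed at $z^-$, and $\sigma_z:=-1$ if it is placed at $z^+$. Define $t_o\in\{-1,0,1\}$ by requiring that $1+t_o$ of the switch symbols of $o$ are placed at $e_o$. The other $1-t_o$ are then placed at $f_o$. Every other pair of distinct classes carries exactly one edge. Hence the excesses are
\begin{equation}\label{eq:excess}
t_o-\sigma_o\ \text{ at }o^+,\qquad\sigma_{o'}-t_o\ \text{ at }(o')^-,\qquad\pm\Bigl(\sum_{o\in Q}\eps_ot_o-\sigma_Q\Bigr)\ \text{ at }Q^\pm.
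\end{equation}

\begin{claim}
If all clauses can be satisfied, then $A$ has a full transversal.
\end{claim}

\begin{claimproof}
Fix a satisfying assignment. Set $t_o$ and $\sigma_o$ equal to the value of the variable of $o$, and set $\sigma_Q:=\sum_{o\in Q}\eps_ot_o\in\{-1,1\}$. By \eqref{eq:excess}, this placement is $d$-regular. Orient it along Euler tours, so that all in-degrees and out-degrees equal $d/2$.

For each class $i$, assign the rows of $R_i$ bijectively to the arcs leaving $i$, and the columns of $C_i$ bijectively to the arcs entering $i$. At most six arcs at any class belong to switch symbols, so we can give each such arc a row in the half occupied by its symbol. Every arc now has a row and a column that meet in a cell containing its symbol. These cells form a full transversal.
\end{claimproof}

\begin{claim}
If $A$ has a transversal of size $n-h$, then some assignment violates at most $4kh$ clauses.
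\end{claim}

\begin{claimproof}
Place each symbol of the transversal in the region containing its cell. Each class owns $d$ lines, so all degrees are at most $d$ at this point. Place the other $h$ symbols arbitrarily. The positive excesses then sum to at most $2h$. As all excesses sum to zero, at most $4h$ classes have nonzero excess.

Call a variable \emph{clean} if $o^+$ and $o^-$ have excess zero for all its occurrences $o$. By \eqref{eq:excess}, the numbers $t_o$ then have a common value in $\{-1,1\}$, which we assign to the variable. Assign the other variables arbitrarily. By \eqref{eq:excess} again, a clause $Q$ is satisfied whenever its variables are clean and $Q^+$ has excess zero. Each class with nonzero excess therefore accounts for at most $k$ violated clauses.
\end{claimproof}

In the second case of Fact~\ref{fact:nae}, every transversal of $A$ thus misses at least $\gamma m/(4k)=c_0\sqrt n$ symbols, where $c_0:=\gamma/(4k\sqrt{32})$. This proves (i) for any $c<c_0$.

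For (ii), add $b:=\lfloor c_0\sqrt n/2\rfloor$ rows and $b$ columns, and fill the new cells with distinct new symbols. The resulting square has order $N=n+b$ and is locally $\sqrt N$-bounded. Each of its symbols appears at most $N-b$ times. A full transversal of $A$ extends to a full transversal of the new square. On the other hand, any transversal contains at most $2b$ new cells. So in the second case of Fact~\ref{fact:nae}, every transversal has size at most $n-c_0\sqrt n+2b\le N-b$. Taking $c:=c_0/3$ completes the proof.
\end{proof}

\end{document}
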